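\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}
\title{Lengthening exit times by weak incompressible drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J05, 35J08, 35N25}

\begin{abstract}
Consider a particle which diffuses in a bounded domain $\Omega$ while being carried by an incompressible flow. Iyer, Novikov, Ryzhik and Zlato\v s proved that if $\Omega\subset\R^2$ is simply connected and is not a disk, then some flow makes the largest expected exit time from $\Omega$ longer than it is without stirring. We give a short proof of their theorem, which uses weak flows in place of strong ones. A weak flow does the job unless the unstirred exit time and the Green's function have parallel gradients, and a one-line identity shows that this happens only on a disk. Simple connectivity is not needed, and one more paragraph extends the theorem to all dimensions.
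\end{abstract}
\maketitle

\section{Introduction}

Stirring an incompressible fluid usually helps diffusion. It raises the effective diffusivity in periodic media~\cite{FP}, and it can make relaxation to equilibrium arbitrarily fast~\cite{CKRZ}. Pointwise quantities, however, may respond in the opposite way. The computations in~\cite{KBJS} indicate that a flow in a long rectangle can create hotspots and so lower the threshold for thermal explosion (see~\cite{BKNR} for a rigorous study of this threshold).

A linear model for this effect is the problem
\begin{equation}\label{exit}
\left\{
\begin{array}{cl}
-\Delta\tau^u+u\cdot\nabla\tau^u=1 &\text{in $\Omega$,}\\
\tau^u=0 &\text{on $\del\Omega$,}
\end{array}
\right.
\end{equation}
where $\Omega\subset\R^n$ is a bounded domain (open and connected), $n\geq2$, and the flow $u$ is divergence free and tangential to $\del\Omega$. The value $\tau^u(x)$ is the mean time which the process $dX_t=-u(X_t)\,dt+\sqrt2\,dB_t$, started at $x$, needs to leave $\Omega$. Iyer, Novikov, Ryzhik and Zlato\v s~\cite[Theorem~1.1]{INRZ} showed that every bounded simply connected $C^1$ domain in $\R^2$, other than a disk, carries such a flow $u$ of class $C^1$ with $\norm{\tau^u}_{L^\infty}>\norm{\tau^0}_{L^\infty}$. The purpose of this paper is to give a short proof of their theorem. We obtain it in the following stronger form.

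\begin{theorem}\label{main}
Suppose that the bounded Lipschitz domain $\Omega\subset\R^n$ is not a ball. Then there is a divergence free $u\in C_c^\infty(\Omega;\R^n)$ such that
\[
\norm{\tau^{\eps u}}_{L^\infty(\Omega)}>\norm{\tau^0}_{L^\infty(\Omega)}
\]
for all sufficiently small $\eps>0$.
\end{theorem}

\begin{remark*}
The flow vanishes near $\del\Omega$, so it is in particular tangential to $\del\Omega$. No assumption is made on the topology of $\Omega$.
\end{remark*}

Balls have to be excluded because of the second result of~\cite{INRZ}.

\begin{theorem}[{\cite[Theorem~1.2]{INRZ}}]\label{ball}
Let $u$ be a bounded, divergence free $C^1$ flow on a bounded Lipschitz domain $\Omega\subset\R^n$. Let $D=\{|x|<R\}$ satisfy $|D|=|\Omega|$, and let $\tau_D(x)=(R^2-|x|^2)/(2n)$ be its unstirred exit time. Then $\norm{\tau^u}_{L^p(\Omega)}\leq\norm{\tau_D}_{L^p(D)}$ for $1\leq p\leq\infty$.
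\end{theorem}

\begin{remark*}
Theorem~\ref{ball} is not used in the proof of Theorem~\ref{main}, and we prove it only for completeness. The argument, here as in~\cite{INRZ}, is the level set method of Talenti~\cite{Tal}, and it is not new.
\end{remark*}

The only earlier proof of the planar theorem that we know is the original one. It passes to flows of infinite amplitude by Freidlin--Wentzell averaging, derives a nonlocal Euler--Lagrange equation for the averaged problem, and reduces that to an eikonal equation. This settles the case in which $\tau^0$ has one critical point. The general case requires showing that the maxima of $\tau^0$ are isolated, and then localizing the strong flow limit near one of them.

We keep from~\cite{INRZ} the plan of a first variation followed by a rigidity statement, but we vary \eqref{exit} itself, at $u=0$. The variation is then the Jacobian of the Green's function and $\tau^0$, and rigidity can be read off at the pole of the Green's function. None of the steps listed above is needed, and the critical points of $\tau^0$ play no role. On the other hand, our method says nothing about optimal strong flows, which are also studied in~\cite{INRZ}.

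Differentiating a functional by means of an adjoint solution is a standard device. Marcotte, Doering, Thiffeault and Young~\cite{MDTY} use it to minimize $\norm{\tau^u}_{L^1}$ at fixed kinetic energy, and the Jacobian of the exit time and the adjoint solution appears in their Euler--Lagrange system. Closest in spirit to our approach is the recent work of Guo and Gordon~\cite{GG}, who study whether a flow of small amplitude in a planar domain can move the explosion threshold up or down according to its direction. We have not compared their argument with ours in detail, and we claim no priority for the idea of using weak flows. For a complex variable treatment of a different overdetermined problem for the Green's function, see~\cite{AM}. No result of these papers is used below.

Section~\ref{proofs} contains the proofs of both theorems, and the entire proof of the planar theorem of~\cite{INRZ} is in Section~\ref{proofmain}. The one step which depends on the dimension, Proposition~\ref{rigid}, is carried out for general $n$ in Section~\ref{higher}.

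\section{Proofs of the main results}\label{proofs}

We use only textbook facts about \eqref{exit}; see \cite[Chapters 2, 3, 6 and 8]{GT}. If $\Omega$ is a bounded Lipschitz domain and $u$ is bounded and $C^1$, there is a unique solution $\tau^u\in H^1_0(\Omega)$. It belongs to $C^2(\Omega)\cap C(\bar\Omega)$, vanishes on $\del\Omega$, is positive in $\Omega$, and is smooth in $\Omega$ when $u$ is. We write $\Gamma_n$ for the volume of the unit ball.

\subsection{Proof of Theorem~\ref{main}}\label{proofmain}
Put $\tau=\tau^0$, and place the origin at a point where $\tau$ attains its maximum. Let $G=\Phi+g$ be the Green's function of $\Omega$ with pole at $0$. Here $\Phi$ is the fundamental solution of $-\Delta$, equal to $-\frac1{2\pi}\log|x|$ in the plane, and $g\in C(\bar\Omega)$ is the harmonic function which equals $-\Phi$ on $\del\Omega$.

\begin{proposition}\label{rigid}
If $\nabla G$ and $\nabla\tau$ are linearly dependent at every point of $\Omega\setminus\{0\}$, then $\Omega$ is a ball centered at $0$.
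\end{proposition}

Let us first deduce the theorem. Since $\Omega$ is not a ball, we may number the coordinates so that
\[
J=\del_1G\,\del_2\tau-\del_2G\,\del_1\tau
\]
is not identically zero. Choose $\psi\in C_c^\infty(\Omega\setminus\{0\})$ with $\int_\Omega\psi J\,dx=1$, and let
\[
u=(-\del_2\psi,\del_1\psi,0,\dots,0).
\]
This flow is divergence free, and integration by parts gives
\begin{equation}\label{first}
-\int_\Omega G\,u\cdot\nabla\tau\,dx
=\int_\Omega\psi\,\bigl[\del_1(G\,\del_2\tau)-\del_2(G\,\del_1\tau)\bigr]\,dx
=\int_\Omega\psi J\,dx=1.
\end{equation}
The difference $w=\tau^{\eps u}-\tau$ vanishes on $\del\Omega$ and solves
\begin{equation}\label{diff}
-\Delta w=-\eps\,u\cdot\nabla\tau-\eps\,u\cdot\nabla w.
\end{equation}
Multiply \eqref{diff} by $w$ and integrate. By incompressibility the last term drops out and $\norm{\nabla w}_{L^2}^2=\eps\int_\Omega\tau\,u\cdot\nabla w\,dx$, so that $\norm{\nabla w}_{L^2}\leq\eps\norm{\tau u}_{L^2}$. The right side of \eqref{diff} lies in $C_c^\infty(\Omega)$, so Green's representation formula applies. Together with \eqref{first}, it gives
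\begin{equation}\label{gain}
w(0)=\eps-\eps\int_\Omega G\,u\cdot\nabla w\,dx
\geq\eps-\eps^2\norm{Gu}_{L^2}\norm{\tau u}_{L^2}.
\end{equation}
Both norms are finite because $u$ vanishes near the pole. Hence $\tau^{\eps u}(0)>\tau(0)=\norm{\tau^0}_{L^\infty}$ for all small $\eps>0$, which is Theorem~\ref{main}.

We now prove the proposition in the plane, leaving $n\geq3$ to Section~\ref{higher}.

\begin{proof}[Proof of Proposition~\ref{rigid} for $n=2$]
Write $z=x_1+ix_2$ and $\del_z=\frac12(\del_1-i\del_2)$. Since $g_z$ is holomorphic and $G_z=-\frac1{4\pi z}+g_z$, the function
\[
F=\frac1{G_z}=\frac{-4\pi z}{1-4\pi z g_z}
\]
is holomorphic in a small disk $B$ around $0$, with $F(0)=0$ and $F'(0)=-4\pi$. The hypothesis says that $F\tau_z=\tau_z/G_z$ is real in $B$. Therefore so is its Laplacian,
\begin{equation}\label{key}
\Delta(F\tau_z)=4\,\del_z\del_{\bar z}(F\tau_z)=\del_z(F\,\Delta\tau)=-F'.
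\end{equation}
A real valued holomorphic function on $B$ is constant, so $F=-4\pi z$. Thus $g_z$ vanishes in $B$, and hence in all of $\Omega$. It follows that $g$ is constant. As $g=\frac1{2\pi}\log|z|$ on $\del\Omega$, the boundary of the bounded domain $\Omega$ lies on a circle centered at $0$, and $\Omega$ is the disk inside that circle.
\end{proof}

\begin{remark*}
The flow can be supported in any prescribed nonempty open subset of $\Omega$. Indeed, $J$ is real analytic on the connected set $\Omega\setminus\{0\}$, so its zero set has no interior.
\end{remark*}

\begin{remark*}
The maximality of $\tau(0)$ is used only in the equality $\tau(0)=\norm{\tau^0}_{L^\infty}$. So a weak flow can lengthen the expected exit time from any given starting point $x_0\in\Omega$, unless $\Omega$ is a ball centered at $x_0$.
\end{remark*}

\subsection{Proof of Theorem~\ref{ball}}
Let $M=\max\tau^u$ and $\mu(h)=|\{\tau^u>h\}|$. For $0<h<h+\delta<M$, put $T(s)=\min\{(s-h)_+,\delta\}$. Then $\phi=T(\tau^u)$ is Lipschitz and has compact support in $\Omega$. With $\Theta(s)=\int_0^sT$, we have $\phi\,u\cdot\nabla\tau^u=\nabla\cdot(\Theta(\tau^u)u)$, which integrates to zero. Testing \eqref{exit} with $\phi$ therefore gives
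\[
\int_\Omega|\nabla\phi|^2\,dx=\int_\Omega\phi\,dx\leq\delta\mu(h).
\]
The isoperimetric inequality in its functional form~\cite{FF} states that
\[
n\Gamma_n^{1/n}\norm{\phi}_{L^{n/(n-1)}}\leq\norm{\nabla\phi}_{L^1}
\]
for every compactly supported Lipschitz function on $\R^n$. Our $\phi$ equals $\delta$ on a set of measure $\mu(h+\delta)$, and $\nabla\phi=0$ almost everywhere outside $\{h<\tau^u\leq h+\delta\}$. By the Cauchy--Schwarz inequality,
\[
n^2\Gamma_n^{2/n}\delta^2\mu(h+\delta)^{2-2/n}
\leq\norm{\nabla\phi}_{L^1}^2
\leq\bigl(\mu(h)-\mu(h+\delta)\bigr)\,\delta\mu(h).
\]
Divide by $\delta^2$ and let $\delta\to0$. We find that $\rho=(\mu/\Gamma_n)^{2/n}$ satisfies $\rho'\leq-2n$ almost everywhere on $(0,M)$. Since $\rho$ is non-increasing, $\rho(h)\leq\rho(0)+\int_0^h\rho'\leq R^2-2nh$ there. In other words $\mu(h)\leq|\{\tau_D>h\}|$ for $0<h<M$, and this is trivially true for $h\geq M$. The inequality between the distribution functions implies the one between the $L^p$ norms. \qed

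\section{Proof of Proposition~\ref{rigid} in higher dimensions}\label{higher}

The following argument works for every $n\geq2$. Fix $i\ne j$. Since $\nabla G=-x/(n\Gamma_n|x|^n)+\nabla g$, the hypothesis $\del_iG\,\del_j\tau=\del_jG\,\del_i\tau$ reads
\begin{equation}\label{factor}
H=|x|^nf,\qquad\text{where}\quad
H=x_i\del_j\tau-x_j\del_i\tau,\quad
f=n\Gamma_n(\del_ig\,\del_j\tau-\del_jg\,\del_i\tau).
\end{equation}
The functions $g$ and $\tau+|x|^2/(2n)$ are harmonic in $\Omega$, so $H$ and $f$ are real analytic there. Moreover $\Delta H=(x_i\del_j-x_j\del_i)\Delta\tau=0$. Suppose that $H\not\equiv0$, and let $P$ and $Q$ be the nonzero homogeneous terms of lowest degree in the Taylor series of $H$ and $f$ at $0$. Replacing $x$ by $tx$ in \eqref{factor} and letting $t\downarrow0$, we get $\deg P=\deg Q+n$ and $P=|x|^nQ$. Now $P$ is harmonic, and a homogeneous harmonic polynomial is orthogonal on the unit sphere to every polynomial of lower degree \cite[Chapter~5]{ABR}. Hence
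\[
\int_{|x|=1}P^2\,d\sigma=\int_{|x|=1}PQ\,d\sigma=0,
\]
which is a contradiction.

Thus $H\equiv0$ for all $i\neq j$, and $\tau$ is radial near $0$. We finish with an observation from~\cite{INRZ}. The harmonic function $\tau+|x|^2/(2n)$ is radial near $0$, so it is constant there by the mean value property, and constant in $\Omega$ by analyticity. Since $\tau=0$ on $\del\Omega$, the boundary lies on a sphere centered at $0$, and $\Omega$ is the ball inside that sphere. \qed

\end{document}
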